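\documentclass[a4paper]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath, amssymb, amsthm, mathrsfs, mathtools, enumitem}
\usepackage[hidelinks]{hyperref}

\setlist[enumerate]{
  label=(\thethm.\arabic*),
  before={\setcounter{enumi}{\value{equation}}},
  after={\setcounter{equation}{\value{enumi}}},
  itemsep=1ex
}
\setlist[itemize]{leftmargin=*, topsep=1ex, itemsep=1ex, label=$\circ$}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{thm}
\theoremstyle{remark}
\newtheorem{setup}[thm]{Setup}
\newtheorem*{ntn-plain}{Notation}

\newcommand{\C}{\mathbb C}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cT}{\mathcal T}
\newcommand{\sE}{\mathscr E}
\newcommand{\sF}{\mathscr F}
\newcommand{\sO}{\mathscr O}
\newcommand{\frg}{\mathfrak g}
\newcommand{\wt}{\widetilde}
\newcommand{\defn}{\coloneqq}
\newcommand{\reg}{\mathrm{reg}}
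\newcommand{\dd}{\mathrm d}
\renewcommand{\theta}{\vartheta}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\tr}{tr}

\title[Uniformization of klt pairs via curves and surfaces]{Uniformization of klt pairs by bounded symmetric domains, via curves and surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Graf and Patel characterized the compact quotients of a bounded symmetric domain among klt pairs by a Chern class equality.
We give a simpler proof of their theorem.
A locally symmetric metric is assembled from harmonic metrics on compact curves, and its developing map provides coordinates on a finite cover.
Neither nonabelian Hodge theory on open or singular varieties nor the Lipman--Zariski conjecture is needed.
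\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This note gives a simpler proof of the uniformization theorem of Graf and Patel~\cite[Theorem~1.2]{GP24}.
Let $\cD$ be a bounded symmetric domain.
A pair $(X, \Delta)$ is \emph{uniformized by $\cD$} if $X \cong \cD / \Gamma$ for a cocompact lattice $\Gamma \subset \Aut(\cD)$ and $\Delta$ is the branch divisor of the quotient map, where ramification index $m$ corresponds to the coefficient $1 - \frac1m$.
Equivalently, $\cD$ is the orbifold universal cover of $(X, \Delta)$.

The characterization of such pairs was reached in several stages:
\begin{itemize}
\item for manifolds, by Yau~\cite{Yau77} in the case of the ball and by Simpson~\cite{Sim88} in general,
\item for klt varieties without boundary, by Greb, Kebekus, Peternell and Taji~\cite{GKPT19, GKPT20} in the case of the ball and by Patel~\cite{Pat23} in general, and
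\item for klt pairs, by Claudon, Graf and Guenancia~\cite{CGG24} in the case of the ball and by Graf and Patel~\cite{GP24} in general.
\end{itemize}
Since then, the nonabelian Hodge theory behind the singular cases has been extended to K\"ahler spaces~\cite{ZZZ26}.
There are now also criteria in terms of holomorphic tensors~\cite{GP25, CF26}, which exclude ball factors of dimension at least two.
We work in the full generality of~\cite{GP24}.

\begin{setup} \label{std}
The pair $(X, \Delta)$ is klt, $X$ is a complex projective variety of dimension $n$, and $A \defn K_X + \Delta$ is ample.
The prime components $\Delta_i$ of $\Delta$ have coefficients $1 - \frac1{m_i}$, for integers $m_i \ge 2$.
We write $(X^\circ, \Delta^\circ)$ for the orbifold locus and set $X^* \defn X_\reg \setminus \supp \Delta$.
\end{setup}

\begin{thm}[Graf--Patel] \label{main}
In Setup~\ref{std}, the following conditions on a bounded symmetric domain $\cD$ are equivalent.
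\begin{enumerate}
\item\label{main.1} $(X, \Delta)$ is uniformized by $\cD$.
\item\label{main.2} For some Hodge group $G_0$ of Hermitian type with $\cD = G_0 / K_0$, there is a uniformizing orbi-system of Hodge bundles $(P, \theta)$ on $(X^\circ, \Delta^\circ)$ with
\[ \mathrm{\tilde c}_2(P \times_K \frg) \cdot [K_X + \Delta]^{n-2} = 0. \]
\end{enumerate}
\end{thm}

\noindent
The terminology is recalled in Section~\ref{sec prelim}.
For $n = 1$, the Chern class condition is empty.

\subsection*{Outline of proof}

The implication \ref{main.2} $\Rightarrow$ \ref{main.1} splits into two independent statements.
A Zariski-open set is called \emph{big} if its complement has codimension at least two.
An orbifold Hermitian metric is \emph{modelled on $\cD$} if it makes every chart locally holomorphically isometric to $\cD$.

\begin{thm}[Construction of the metric] \label{metric}
If~\ref{main.2} holds, then some big open set $U \subset X^\circ$ carries an orbifold metric modelled on $\cD$.
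\end{thm}

After pulling back to a finite cover, $P \times_K \frg$ has a canonical harmonic metric on each general complete intersection curve.
If two of these curves lie on a complete intersection surface, the Chern class equality shows that both metrics come from that surface.
So the metrics agree where the curves meet, and they fit together.
We never need to know how the result behaves near $X \setminus U$, because of the second statement.

\begin{thm}[Uniformization from a big open set] \label{extension}
In Setup~\ref{std}, assume that some big open set $U \subset X^\circ$ carries an orbifold metric modelled on $\cD$.
Then $(X, \Delta)$ is uniformized by $\cD$.
\end{thm}

On a suitable cover, the developing map to $\cD \subset \C^n$ is single-valued.
Its components and the dual vector fields extend by normality.
Taylor expansion then shows at once that the cover is smooth and that the map is \'etale.

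\subsection*{Comparison with earlier proofs}

The proof in~\cite{GP24} rests on the existence theorem for harmonic metrics over the smooth locus of a klt variety~\cite[Theorem~5.1]{GKPT20}, and hence on Mochizuki's theory of tame harmonic bundles.
It also needs the Lipman--Zariski conjecture for klt spaces, klt adapted covers whose extra branch divisor can be moved, and a version of Simpson's uniformization theorem for stacks.
We use none of these.

We do keep two substantial ingredients of~\cite{GP24}: the semistability of the tangent sheaf and the existence of maximally quasi-\'etale covers.
The other tools are classical.
In particular, the existence of harmonic metrics is only quoted for smooth projective curves and surfaces.

Several ideas are borrowed.
Cutting down to a surface in the orbifold locus is the method of~\cite{GKPT19, GKPT20}.
Mochizuki glues harmonic metrics from hyperplane sections in the proof of~\cite[Theorem~9.4]{Moc06}.
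The point here is that our curves and surfaces are compact and avoid $X \setminus X^\circ$, so that no growth conditions arise.
For $\Delta = 0$, statements close to Theorem~\ref{extension} appear in~\cite[Section~2]{GP25} and, for Bochner-flat metrics, in~\cite{Iwa26}.
Both obtain smoothness from the Lipman--Zariski conjecture.
Our Taylor expansion is a form of Zariski's elementary lemma on derivations, cf.~\cite{Lip65}.

\section{Preliminaries} \label{sec prelim}

\subsection{Charts and global covers}

The set $X \setminus X^\circ$ has codimension at least three~\cite[Lemma~2.7]{CGG24}.
By definition, $X^\circ$ is covered by finitely many \'etale maps $U_\alpha \to X^\circ$ admitting finite Galois covers $X_\alpha \to U_\alpha$ by smooth varieties, which are \'etale over $X^*$ and have ramification index $m_i$ over $\Delta_i$.
A \emph{chart} is a small analytic open subset of some $X_\alpha$.
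Orbifold bundles and metrics are compatible collections of such objects on the charts.

Following Mumford~\cite[\S2]{Mum83}, a \emph{global cover} $f \colon Y \to X$ is the normalization of $X$ in a finite Galois extension of $\C(X)$ containing all the fields $\C(X_\alpha)$.
Let $\Lambda$ be its Galois group and $Y^\circ \defn f^{-1}(X^\circ)$.
On a small neighbourhood $\Omega$ of any $y \in Y^\circ$, the map $f$ factors through a chart $V$ as
\[ \Omega \xrightarrow{\;\;q\;\;} V = \Omega / N \longrightarrow X, \]
where $N$ is a subgroup of the stabilizer $\Lambda_y$.
Thus an orbifold vector bundle $\sE$ pulls back to an ordinary $\Lambda$-equivariant vector bundle on $Y^\circ$, which we denote by the same letter.

Let $\ell$ be sufficiently large and divisible.
If $S \subset Y^\circ$ is an integral surface cut out by $n - 2$ members of $|\ell f^* A|$, and $\wt S \to S$ is a resolution, then
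\begin{equation} \label{c2} \tag{$*$}
\mathrm c_2 \big( \sE|_{\wt S} \big) = \ell^{n-2} \deg(f) \cdot \mathrm{\tilde c}_2(\sE) \cdot A^{n-2}.
\end{equation}
This is Mumford's description of the orbifold Chern number.
To compare it with the definition in~\cite{CGG24}, note that the left-hand side does not change as $S$ moves in $Y^\circ$.
We may thus take $S$ to be the preimage of a general complete intersection in $X$, and pull back the Chern form in~\cite[Lemma~3.5]{CGG24}.

\subsection{Hodge groups of Hermitian type}

We follow~\cite[\S\S8--9]{Sim88}, but write $\frg^k$ for $\frg^{k,-k}$.
A \emph{Hodge group of Hermitian type} is a semisimple real algebraic group $G_0$ without compact factors, together with a grading
\[ \frg = \frg^{-1} \oplus \frg^0 \oplus \frg^1, \qquad \overline{\frg^k} = \frg^{-k}, \]
of the complexification of its Lie algebra $\frg_0$, subject to the following condition.
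If $B$ is the Killing form and $\tau_0(a) \defn (-1)^k \, \overline a$ for $a \in \frg^k$, then $h_0(a, a') \defn -B(a, \tau_0 a')$ is positive definite.
We denote adjoints by $\dagger$, so that $(\ad a)^\dagger = -\ad(\tau_0 a)$ for $h_0$.
As there are no compact factors, $\frg^0 = [\frg^{-1}, \frg^1]$.
Dually, $\frg^0$ acts faithfully on $\frg^{-1}$.

Let $K_0 \subset G_0$ be the subgroup preserving the grading, and $K$ its complexification.
The holomorphic tangent space of $\cD = G_0 / K_0$ at the base point is $\frg^{-1}$.
We equip $\cD$ with the invariant metric $g_\cD$ given by $h_0$, a constant multiple of the Bergman metric.
We use the following standard facts~\cite{Hel78, Mok89}.
The manifold $\cD$ is a bounded convex domain in $\C^n$.
The group $\Aut(\cD)$ is linear.
Every holomorphic isometry between connected open subsets of $\cD$ extends to an automorphism.

A \emph{uniformizing orbi-system of Hodge bundles} is a holomorphic orbi-principal $K$-bundle $P$ with an isomorphism $\theta \colon \cT_{(X^\circ, \Delta^\circ)} \to P \times_K \frg^{-1}$.

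We need two lemmas from linear algebra.
The first is the usual moment map computation.

\begin{lem} \label{ideal}
Let $F = \bigoplus F^k \subset \frg$ be a graded subspace with $[\frg^{-1}, F] \subset F$ and $\dim F^1 \ge \dim F^{-1}$.
Then $F$ is an ideal.
\end{lem}

\begin{proof}
Let $Z \in \frg^0$ be the element acting as $k$ on $\frg^k$.
Let $(e_i)$ be an orthonormal basis of $\frg^{-1}$, so that $(\overline e_i)$ is the $B$-dual basis of $\frg^1$.
For $a \in \frg^0$,
\[ \sum_i B(a, [\overline e_i, e_i]) = \sum_i B([a, \overline e_i], e_i) = \tr \big( \ad a|_{\frg^1} \big) = \tfrac12 B(a, Z). \]
Hence $\ad Z = 2 \sum [T_i^\dagger, T_i]$, where $T_i \defn \ad e_i$.
The orthogonal projection $\pi$ onto $F$ satisfies $T_i \pi = \pi T_i \pi$.
In Hilbert--Schmidt norms, we get
\begin{align*}
0 \le \dim F^1 - \dim F^{-1} = \tr(\pi \ad Z) & = 2 \sum_i \big( \| T_i \pi \|^2 - \| T_i^\dagger \pi \|^2 \big) \\
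& = -2 \sum_i \| (1 - \pi) T_i^\dagger \pi \|^2.
\end{align*}
So $F$ is also invariant under $\frg^1$, and $\frg^{-1}$ and $\frg^1$ generate $\frg$.
\end{proof}

Call a Hermitian metric on $\frg$ \emph{normalized} if the simple ideals are mutually orthogonal, and $|\det B| = 1$ in an orthonormal basis of each of them.

\begin{lem} \label{frame}
Let $h$ be a normalized metric on $\frg$ for which the $\frg^k$ are orthogonal.
Assume that the $h$-adjoint of $\ad v$ is a derivation for all $v \in \frg^{-1}$.
Write $h = h_0(s \, \cdot, s \, \cdot)$ with $s$ positive and self-adjoint for $h_0$.
Then $s$ is an automorphism of the graded Lie algebra $\frg$.
\end{lem}

\begin{proof}
All derivations of $\frg$ are inner.
By degree and dimension, taking $h$-adjoints therefore exchanges $\ad \frg^{-1}$ and $\ad \frg^1$, and so it preserves $\ad \frg$.
Thus $(\ad a)^\dagger = -\ad(\tau a)$ for $h$, where $\tau$ is an antilinear involutive automorphism of $\frg$.
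Consider the Hermitian metric
\[ h'(a, a') \defn -B(a, \tau a') = \tr \big( \ad a \circ (\ad a')^\dagger \big). \]
Its positivity forces $\tau$ to preserve each simple ideal.
Taking orthonormal bases of $\tau$-fixed vectors, we see that $h'$ is normalized.
Each $\ad a$ has the same adjoint for $h'$ as for $h$.
By Schur's lemma, $h$ and $h'$ are proportional on each simple ideal, and hence equal.

It follows that $s^2 = \tau_0 \tau$ is a graded automorphism.
Its eigenspaces are graded and satisfy $[\frg_\lambda, \frg_\mu] \subset \frg_{\lambda \mu}$, so its positive square root is a graded automorphism too.
\end{proof}

\subsection{Three results from the literature}

\begin{thm}[{Semistability, \cite[Theorem~C]{GT22}}] \label{GT}
In Setup~\ref{std}, the orbifold tangent sheaf is $A$-semistable.
That is, on a global cover $Y$, the reflexive extension of the pull-back of $\cT_{(X^\circ, \Delta^\circ)}$ is slope semistable with respect to $f^* A$. \qed
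\end{thm}

\noindent
The choice of cover plays no role here, as semistability is invariant under finite pull-back.

\begin{thm}[{Maximally quasi-\'etale covers, \cite[Theorem~1.5]{GKP16}}] \label{GKP}
Every projective klt variety has a finite cover by a normal variety $X'$, \'etale in codimension one, such that $\pi_1(X'_\reg) \to \pi_1(X')$ induces an isomorphism of profinite completions. \qed
\end{thm}

A Hermitian metric on a Higgs bundle $(\sF, \theta)$, with Chern connection $\nabla$, is \emph{harmonic} if $D \defn \nabla + \theta + \theta^\dagger$ is flat.
On a curve, this is Hitchin's equation $\nabla^2 + [\theta, \theta^\dagger] = 0$.

\begin{thm}[{\cite[Theorem~1, Proposition~3.4]{Sim88}, \cite[Lemma~1.2]{Sim92}}] \label{simpson}
Let $(\sF, \theta)$ be a Higgs bundle on a smooth projective curve or surface $M$.
\begin{enumerate}
\item\label{S1} Assume that $(\sF, \theta)$ is stable for some ample class, and fix a flat Hermitian metric on $\det \sF$.
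If $M$ is a surface, then $\mathrm c_2(\sF) \ge 0$.
If $M$ is a curve or $\mathrm c_2(\sF) = 0$, there is a unique harmonic metric with the given determinant.
\item\label{S2} For any harmonic metric on $\sF$, a global holomorphic section killed by $\theta$ is also killed by $\nabla$ and by $\theta^\dagger$. \qed
\end{enumerate}
\end{thm}

\section{Proof of Theorem~\ref{extension}}

We first remove the boundary, then extend the developing map, and finally show that it is an isomorphism.
Recall that a finitely generated linear group over $\C$ has a torsion-free normal subgroup of finite index (Selberg's lemma~\cite{Alp87}) and is residually finite (Malcev's theorem~\cite{Mal40}).

\subsection*{Step I: removing the boundary}

Shrinking the big open set $U$, we may assume that $X$ and $\supp \Delta$ are smooth along $U$.
Analytic continuation of a local holomorphic isometry to $\cD$ defines the holonomy representation
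\[ \rho \colon \pi_1(X^*) = \pi_1(U \cap X^*) \longrightarrow \Aut(\cD). \]
At a general point of $\Delta_i$, a chart is an open subset of $\cD$ on which $\mathbb Z / m_i$ acts faithfully by holomorphic isometries.
Hence the holonomy of a small loop around $\Delta_i$ has order exactly $m_i$.

Choose a torsion-free normal subgroup of finite index in the image of $\rho$.
The loop still has order $m_i$ in the finite quotient.
The associated covering of $X^*$ therefore extends to a finite normal cover $X_1 \to X$ with ramification index $m_i$ over $\Delta_i$.
Then $K_{X_1}$ is the pull-back of $K_X + \Delta$, so $X_1$ is klt~\cite[Proposition~5.20]{KM98}.

Let $X' \to X_1$ be given by Theorem~\ref{GKP}.
By purity of the branch locus, it is \'etale over the smooth locus of $X_1$.
So the preimage $U' \subset X'$ of $U$ is locally a chart of $(X, \Delta)$.
In particular, $U'$ is a smooth big open set with an ordinary metric modelled on $\cD$.

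\subsection*{Step II: the developing map gives coordinates}

By the choice of $X'$, the kernel of the surjection $\pi_1(U') = \pi_1(X'_\reg) \to \pi_1(X')$ dies in every finite quotient of $\pi_1(U')$.
By Malcev's theorem, it has trivial holonomy.
(This is how flat bundles are extended in~\cite{GKP16}.)
Let $\wt X$ be the universal cover of $X'$, and $\wt U \subset \wt X$ the preimage of $U'$.
The kernel in question is $\pi_1(\wt U)$, so there is a holomorphic local isometry
\[ p = (p_1, \dots, p_n) \colon \wt U \longrightarrow \cD \subset \C^n. \]
Let $\xi_1, \dots, \xi_n$ be the commuting vector fields on $\wt U$ with $\xi_i(p_j) = \delta_{ij}$.
On the normal space $\wt X$, holomorphic functions extend across sets of codimension two.
Hence the $p_j$ extend to functions on $\wt X$, and the $\xi_i$ extend to derivations of $\sO_{\wt X}$.

Fix any $x \in \wt X$.
By the Leibniz rule,
\[ \sO_{\wt X, x} \longrightarrow \C[[t_1, \dots, t_n]], \qquad u \longmapsto \sum_{\nu \in \mathbb N^n} \frac{(\xi^\nu u)(x)}{\nu!} \, t^\nu \]
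is a local ring homomorphism.
It sends $p_j - p_j(x)$ to $t_j$, so it becomes surjective after completion.
The completion of $\sO_{\wt X, x}$ is a domain of dimension $n$, since $X'$ is normal.
The surjection is therefore an isomorphism.
This means that $\wt X$ is smooth at $x$, with local coordinates $p_1, \dots, p_n$.

\subsection*{Step III: the developing map is an isomorphism}

By Step~II, $p(\wt X)$ is an open subset of $\C^n$ contained in $\overline \cD$.
By convexity, it lies in $\cD$.
The metric $p^* g_\cD$ is $\pi_1(X')$-invariant on $\wt U$, hence on $\wt X$, and it is complete because $X'$ is compact.
So the local isometry $p \colon \wt X \to \cD$ is a covering map, and thus an isomorphism.

We obtain a map $\cD \to X' \to X$ with branch divisor $\Delta$.
Let $\Gamma \subset \Aut(\cD)$ be the group of automorphisms over $X$.
Two points lying over the same point of $U \cap X^*$ have neighbourhoods which are isomorphic over $X$, and this isomorphism is an isometry.
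It extends to an automorphism of $\cD$, which lies in $\Gamma$ by the identity theorem.
So $\Gamma$ acts simply transitively on a general fibre.
It therefore contains $\pi_1(X')$ with finite index and is a cocompact lattice.
The finite map $\cD / \Gamma \to X$ has degree one, and so it is an isomorphism because $X$ is normal. \qed

\section{Proof of Theorem~\ref{metric} and of the main result}

Set $\sE \defn P \times_K \frg = \sE^{-1} \oplus \sE^0 \oplus \sE^1$.
This is a bundle of graded Lie algebras, and we use $\theta$ to identify $\sE^{-1}$ with the orbifold tangent bundle.
The simple ideals of the fibres of $\sE$ form a finite covering of $X^*$.
Choose a global cover $f \colon Y \to X$ dominating all components of this covering.
On the normal variety $Y^\circ$, we then have a decomposition $\sE = \bigoplus_j \sE_j$ into bundles of simple ideals.

The Killing form trivializes $(\det \sE_j)^{\otimes 2}$, which gives a flat metric on $\det \sE_j$.
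The normalized metrics on $\sE$ are the orthogonal sums of metrics on the $\sE_j$ with these determinants.
On any manifold mapping to $Y^\circ$, each $\sE_j$ is a Higgs bundle: a tangent vector acts by the bracket with its image in $\sE^{-1}$ under the local lifts $q$ to the charts.
We denote the Higgs field again by $\theta$.

\begin{ntn-plain}
Let $H \defn \ell f^* A$ be very ample, with $\ell \ge 3$ sufficiently large and divisible.
For $b = (H_1, \dots, H_{n-1}) \in |H|^{n-1}$, consider the schemes
\[ C_b \defn H_1 \cap \dots \cap H_{n-1} \qquad \text{and} \qquad S_{b,i} \defn \bigcap_{r \ne i} H_r, \]
where an empty intersection means $Y$.
There is a dense Zariski-open set $\cB \subset |H|^{n-1}$ such that for all $b \in \cB$:
\begin{itemize}
\item $C_b$ is a smooth connected curve in $Y^\circ_\reg$, which meets the dense open set where $\cT_Y \to \sE^{-1}$ is an isomorphism,
\item each $S_{b,i}$ is an integral surface contained in $Y^\circ$, and
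\item $\sE^{-1}|_{C_b}$ is semistable.
\end{itemize}
The first two items hold by Bertini's theorem, since $Y \setminus Y^\circ$ has codimension at least three.
The third follows from Theorem~\ref{GT} and Flenner's theorem~\cite[Theorem~1.2]{Fle84}: a semistable torsion-free sheaf on a normal complex projective variety remains semistable on general complete intersection curves of large degree.
After intersecting $\cB$ with its translates, we may assume that it is $\Lambda$-invariant.
\end{ntn-plain}

\subsection*{Step I: metrics on curves}

The next lemma is a version on curves of the stability statements in~\cite[\S9]{Sim88} and~\cite[Proposition~4.4]{Pat23}.
The use of the normal bundle comes from~\cite[Lemma~3.7]{Sim92}.

\begin{lem} \label{stable}
For $b \in \cB$, each $\sE_j$ is a stable Higgs bundle of degree zero on $C = C_b$.
\end{lem}

\begin{proof}
We work on $C$.
The bundles $\sE^{\pm 1}$ are semistable of degree $\pm d$, where $d \defn f^* A \cdot C > 0$.
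The bundle $\sE^0$ embeds into $\mathscr E\!nd(\sE^{-1})$, which is semistable of degree zero.
For a subsheaf $\sF \subset \sE$, let $\sF^k \subset \sE^k$ be its graded pieces for the filtration $\sE^{-1} \subset \sE^{-1} \oplus \sE^0 \subset \sE$.
Then
\begin{equation} \label{degree}
\deg \sF = \sum_k \deg \sF^k \le \frac dn \big( \rk \sF^1 - \rk \sF^{-1} \big) \le d.
\end{equation}

Now let $0 \ne \sF \subset \sE_j$ be a Higgs subsheaf with $\deg \sF \ge 0$.
We must show that it has full rank.
Replacing it by the saturation of $\bigoplus \sF^k$, we may assume that it is a graded subbundle.
The bracket gives a map $\cT_Y|_C \otimes \sF \to \sE / \sF$ which vanishes on $\cT_C \otimes \sF$.
As the normal bundle of $C$ is $\sO_C(H)^{\oplus (n-1)}$, this amounts to $n - 1$ maps $\sF(H) \to \sE / \sF$.
Suppose that one of them is nonzero, with kernel $\sF'(H)$ and image $\sF'' / \sF$.
Comparing degrees in $(\sF / \sF')(H) \cong \sF'' / \sF$ and using~\eqref{degree}, we get
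\[ \ell d \le \deg \sF' + \deg \sF'' - 2 \deg \sF \le 2d. \]
This contradicts $\ell \ge 3$.

So a general fibre of $\sF$ is invariant under all of $\frg^{-1}$.
By~\eqref{degree}, we also have $\rk \sF^1 \ge \rk \sF^{-1}$.
Lemma~\ref{ideal} shows that this fibre is an ideal, and therefore $\sF = \sE_j$.
\end{proof}

By~\ref{S1}, the Higgs bundle $\sE|_{C_b}$ has a unique normalized harmonic metric $h_b$.

\begin{lem} \label{smooth}
The $h_b$ form a smooth metric on the pull-back of $\sE$ to the manifold $I \defn \{ (y, b) \in Y \times \cB \mid y \in C_b \}$.
\end{lem}

\begin{proof}
This is a standard use of the implicit function theorem, cf.~\cite{KW18}.
Fix $j$ and $b_0 \in \cB$.
Extend $h_{b_0}$ to a smooth family of metrics $k_b$ on $\sE_j|_{C_b}$ with the prescribed determinant.
Near $b_0$, trivialize the family of curves and Hermitian bundles smoothly.
Consider Hitchin's equation for $k_b(e^u \cdot, \cdot)$, with $u$ trace-free and self-adjoint.
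After conjugation by $e^{u/2}$, it is an equation in trace-free self-adjoint endomorphisms which depends smoothly on $(u, b)$.

Its linearization in $u$ at $(0, b_0)$ is a nonzero multiple of $(D'')^* D''$, where $D'' = \overline\partial + [\theta, \cdot\,]$.
This operator is elliptic and self-adjoint.
Its kernel consists of the trace-free endomorphisms of a stable Higgs bundle, so it is zero.
The operator is thus invertible from $\mathscr C^{r+2, 1/2}$ to $\mathscr C^{r, 1/2}$ for every $r$.
We get solutions for $b$ near $b_0$ which are of class $\mathscr C^r$ in $(y, b)$, and they equal $h_b$ by uniqueness.
As $r$ and $b_0$ are arbitrary, the lemma follows.
\end{proof}

\subsection*{Step II: metrics on surfaces}

This is the only step that uses the Chern class equality.
Let $S = S_{b,i}$ with $b \in \cB$, and let $\wt S \to S$ be a resolution which is an isomorphism over $S_\reg$.
Being a smooth Cartier divisor, $C_b$ lies in $S_\reg$.
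We regard it as a nef divisor on $\wt S$.

\begin{lem} \label{surface}
The Higgs bundle $\sE|_{\wt S}$ has a normalized harmonic metric.
\end{lem}

\begin{proof}
Fix an ample divisor $L$ on $\wt S$, and an integer $c > 0$ exceeding the $L$-degree of every subsheaf of $\sE|_{\wt S}$.
Let $0 \ne \sF \subsetneq \sE_j|_{\wt S}$ be a saturated Higgs subsheaf.
It is locally free, and a subbundle outside a finite set, so $\sF|_{C_b}$ is a Higgs subsheaf of $\sE_j|_{C_b}$.
Lemma~\ref{stable} gives $\mathrm c_1(\sF) \cdot C_b \le -1$, and hence $\mathrm c_1(\sF) \cdot (c \, C_b + L) < 0$.
So each $\sE_j|_{\wt S}$ is stable for the ample class $c \, C_b + L$.

By~\ref{S1}, the numbers $\mathrm c_2(\sE_j|_{\wt S})$ are nonnegative.
Their sum is $\mathrm c_2(\sE|_{\wt S})$, which vanishes by~\eqref{c2} and~\ref{main.2}.
So they all vanish, and~\ref{S1} provides the metric.
\end{proof}

\subsection*{Step III: gluing}

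The manifold $I$ is Zariski-open in a fibre bundle over $Y_\reg$ whose fibres are products of projective spaces.
Thus $I \to Y_\reg$ is a submersion onto a Zariski-open set $W \subset Y^\circ_\reg$, with connected fibres $\cB_y \defn \{ b \in \cB \mid y \in C_b \}$.
The set $W$ is $\Lambda$-invariant.
It is big because each $C_b$ meets every divisor.

Suppose that $b, b' \in \cB_y$ differ only in the $i$-th entry.
Then $C_b$ and $C_{b'}$ both lie on $S_{b,i} = S_{b',i}$.
By uniqueness, the metric of Lemma~\ref{surface} restricts to $h_b$ and to $h_{b'}$, so $h_b(y) = h_{b'}(y)$.
Changing one entry at a time, we see that $b \mapsto h_b(y)$ is locally constant on $\cB_y$, and hence constant.
So there is a single normalized metric $h$ on $\sE|_W$ which restricts to every $h_b$.
It is smooth by Lemma~\ref{smooth}, and $\Lambda$-invariant by uniqueness.

\begin{lem} \label{properties}
The metric $h$ has the following properties.
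\begin{enumerate}
\item\label{p1} The connection $D = \nabla + \theta + \theta^\dagger$ is flat.
\item\label{p2} The subbundles $\sE^k$ are orthogonal, and hence $\nabla$-parallel.
\item\label{p3} The Lie bracket is $\nabla$-parallel, and $\theta^\dagger$ acts by derivations.
\end{enumerate}
\end{lem}

\begin{proof}
Fix $y \in W$ and let $b$ run through $\cB_y$.
Since $H$ is very ample, the tangent lines $T_y C_b$ are dense among all complex lines in $T_y Y$.
If $n \ge 2$, the planes $T_y S_{b,1}$ are likewise dense among all complex planes.

For~\ref{p1}, we may assume $n \ge 2$.
As $H_1$ varies, the curves $C_b$ sweep out a neighbourhood of $y$ in $S_{b,1}$, and there $h$ agrees with the metric of Lemma~\ref{surface}.
So the curvature of $D$ vanishes on $T_y S_{b,1}$, and by continuity on every complex plane.
Any two real tangent vectors lie in such a plane.

For~\ref{p2}, let $|t| = 1$.
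Multiplication by $t^k$ on $\sE^k$ preserves the normalization and conjugates $\theta$ to $t^{-1} \theta$, which does not affect Hitchin's equation.
By uniqueness, it is an isometry of each $h_b$.

For~\ref{p3}, view the bracket as a holomorphic section of $\mathscr H\!om(\sE \otimes \sE, \sE)$.
It is killed by $\theta$, by the Jacobi identity.
By~\ref{S2}, it is killed by $\nabla$ and $\theta^\dagger$ in the directions $T_y C_b$, and so in all directions.
\end{proof}

\subsection*{Step IV: local isometries to the domain}

It remains to run the usual construction of the period map, cf.~\cite[\S8]{Sim88}, and to descend it to the charts.
Let $y \in W$, and let $\Omega \subset W$ be a small $\Lambda_y$-invariant ball around $y$, with its map $q \colon \Omega \to V = \Omega / N$ to a chart.
A section of $P$ over $V$ gives an $N$-invariant trivialization $\sE|_\Omega = \Omega \times \frg$.
Write $h = h_0(s \, \cdot, s \, \cdot)$ with $s$ positive and self-adjoint.
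Then $s$ is smooth and $N$-invariant.
At points where $q$ is \'etale, $s$ is an automorphism of the graded Lie algebra $\frg$, by Lemmas~\ref{properties} and~\ref{frame}.
By continuity, this holds on all of $\Omega$.

Change the trivialization by $s$, so that the metric, the bracket and the grading all become constant.
By~\ref{p2} and~\ref{p3}, we have $\nabla = \dd + \ad \kappa$ for a one-form $\kappa$ with values in $\frg_0 \cap \frg^0$.
Also $\theta = \ad \eta$ and $\theta^\dagger = \ad \overline\eta$ for a $(1,0)$-form $\eta$ with values in $\frg^{-1}$.
The form $\alpha \defn \kappa + \eta + \overline\eta$ is $\frg_0$-valued and $N$-invariant.
By~\ref{p1}, it satisfies the Maurer--Cartan equation.
Hence there is a unique map
\[ \gamma \colon \Omega \longrightarrow G_0 \qquad \text{with} \qquad \gamma^{-1} \dd \gamma = \alpha, \quad \gamma(y) = 1. \]
As $N$ fixes $y$, uniqueness shows that $\gamma$ is $N$-invariant.

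The differential of $\gamma K_0 \colon \Omega \to \cD$ is the translate of $\eta + \overline\eta$ by $\gamma$.
So this map is holomorphic, and it pulls back $g_\cD$ to $h_0(\eta, \eta) = h(\dd q, \dd q)$.
It descends to a holomorphic map $p \colon V \to \cD$.
Likewise, $h|_{\sE^{-1}}$ descends to a continuous positive definite metric $g$ on $\cT_V$.
We have $p^* g_\cD = g$ away from the branch locus of $q$, and hence everywhere.
Thus $g$ is smooth and $p$ is a local isometry.

Since $h$ is $\Lambda$-invariant, the metrics $g$ on the various charts are compatible.
They define an orbifold metric modelled on $\cD$ over the big open set $U \defn f(W)$. \qed

\subsection*{Proof of Theorem~\ref{main}}

Theorems~\ref{metric} and~\ref{extension} show that~\ref{main.2} implies~\ref{main.1}.

The converse is the standard construction, as in~\cite{Sim88, GP24}.
Let $(X, \Delta)$ be the quotient of $\cD$ by $\Gamma$, so that $X^\circ = X$, and take $G_0 = \Aut(\cD)$.
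The homogeneous holomorphic bundle $P \defn G_0 \times_{K_0} K$ on $\cD$ and the natural isomorphism $\theta \colon \cT_\cD \to P \times_K \frg^{-1}$ are $\Gamma$-equivariant.
They define a uniformizing orbi-system of Hodge bundles on $(X, \Delta)$.
The map
\[ P \times_K \frg = G_0 \times_{K_0} \frg \longrightarrow \cD \times \frg, \qquad [\gamma, a] \longmapsto \big( \gamma K_0, \Ad(\gamma) a \big) \]
is an isomorphism of smooth bundles, and the trivial connection on the right is $\Gamma$-invariant.
So the orbifold bundle $P \times_K \frg$ is flat, and its real Chern classes vanish. \qed

\end{document}
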